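\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title[Stationary sets and singular sets]{Prescribing stationary sets of waves and singular sets of harmonic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every real algebraic set of codimension at least two is exactly the stationary set of a wave whose initial data are supported at one point. The mirrors of a finite reflection group preserving the set may be adjoined. For these sets, this answers a realization question of Agranovsky and Quinto in its exact form. We also show that the singular sets of harmonic polynomials are precisely the real algebraic sets of codimension at least two, and we prove the analogue for spherical harmonics of every large degree.
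\end{abstract}

\maketitle

\section{Introduction}

Suppose $u$ solves the wave equation in $\RR^d$, $d\geq 2$, with $u(\cdot,0)=0$ and $u_t(\cdot,0)=f$, where $f$ is smooth and compactly supported. The \emph{stationary set} $S(f)$ consists of the points $y$ with $u(y,t)=0$ for all $t$. These are the centers about which all spherical means of $f$ vanish, and so (see \cite{AQ96,A17})
\begin{equation}\label{eq:S}
S(f)=\{y\in\RR^d : (f*|x|^{2k})(y)=0 \text{ for } k=0,1,2,\dots\}.
\end{equation}
For a compactly supported distribution $f$ we take (\ref{eq:S}) as the definition. Each $f*|x|^{2k}$ is a polynomial, so $S(f)$ is a real algebraic set.

\smallskip
\noindent {\bf Question:} Which real algebraic sets are stationary sets?
\smallskip

Agranovsky and Quinto \cite{AQ99,AQ01} described $S(f)$ for finitely supported $f$ in terms of three kinds of pieces: the mirrors of a finite reflection group, a cone on which a homogeneous harmonic polynomial vanishes, and an algebraic set of codimension at least two. They asked \cite[\S 3]{AQ99} whether these pieces and their unions are stationary sets, or at least are contained in stationary sets. The two forms of the question are different.

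\smallskip
\noindent {\bf Example 1:} If a hyperplane is stationary, then $f$ is odd across it (see \cite{A17}), and $S(f)$ is symmetric in it. Two lines in the plane that meet at the angle $\pi/3$ therefore force a third stationary line. Their union is contained in a stationary set, but it is not a stationary set.
\smallskip

In codimension two, containment was settled by Agranovsky \cite{A00}; see also \cite[Theorem 8]{AQ99}.

\begin{thm}[M. Agranovsky, 2000]\label{thm:A}
Let $X\subset\RR^d$ be an algebraic set of codimension at least two, and let $\Sigma$ be empty or the union of the mirrors of a finite reflection group. Then $\Sigma\cup X\subset S(f)$ for some compactly supported $f\neq0$.
\end{thm}

This leaves open the possibility that, as in Example 1, every such $f$ has further stationary points. We prove that, apart from the symmetric images of $X$, no further point is forced. To our knowledge this was not known for general $X$ when $d\geq3$. The method is to build differential operators out of the infinitesimal Euclidean motions
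$$\p_j \qquad\text{and}\qquad L_{jk}=x_j\p_k-x_k\p_j .$$

\noindent {\bf Example 2:} Let $X$ be the circle $x_1^2+x_2^2=1$, $x_3=0$, and put
$$T=(L_{13}^2+L_{23}^2-\p_3^2)\,\p_3+L_{13}\p_1+L_{23}\p_2 .$$
At points of $X$ the operator in parentheses reduces to $-x_1\p_1-x_2\p_2$, so $Tg$ vanishes on $X$ for \emph{every} smooth $g$. Since $T$ commutes with the Laplacian, it turns any wave into a wave that is at rest on $X$.
\smallskip

In Section \ref{sec:op} we construct such operators for an arbitrary $X$ of codimension at least two. The main point is to control where their principal symbols vanish. In Section \ref{sec:stat} we deduce that $\Sigma\cup X$ equals $S(f)$ for some $f$ supported at one point, provided that it has the symmetry required by Example 1.

In Section \ref{sec:harm} we turn to the \emph{singular set}
$$\Sing(h)=\{x\in\RR^d : h(x)=0,\ \nabla h(x)=0\}$$
of a real harmonic polynomial $h\neq0$. It is classical that this set has codimension at least two. We prove that there is no other restriction: every algebraic set of codimension at least two occurs, whatever its singularities. We prove a corresponding statement for spherical harmonics of each large degree. Together with a theorem of Lee, Lerario and Lundberg \cite{LLL}, the first result also determines the compact sets that can be defined by harmonic polynomials. For comparison, the approximation methods of Enciso and Peralta-Salas \cite{EP} realize submanifolds as components of joint level sets of harmonic functions, up to a diffeomorphism. Here the set is not moved, and no components are added.

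Our results do not address the hypersurface part of these problems. In particular, we do not treat unions involving a general harmonic cone, the conjecture of \cite{AQ96} that stationary hypersurfaces are cones, or the question of Bourgain and Rudnick \cite{BR} on hypersurfaces shared by spherical harmonics of infinitely many degrees. We also obtain no bound on degrees.

\smallskip
\noindent {\bf Problem:} Let $X$ have codimension at least two and be defined by equations of degree $n$. Is $X=\Sing(h)$ for a harmonic polynomial $h$ of degree at most $C_d\,n^2$?
\smallskip

An $n\times n$ grid in the plane shows that the exponent could not be smaller.

\section{Operators with range in an ideal}\label{sec:op}

Let $\cE$ be the complex algebra of differential operators generated by the $\p_j$ and the $L_{jk}$. Its elements commute with the Laplacian and with convolution by radial functions. If $T=\sum_{|\alpha|\leq k}c_\alpha(x)\p^\alpha$ has order $k$, its symbol is $\sigma_T(x,\xi)=\sum_{|\alpha|=k}c_\alpha(x)\xi^\alpha$.

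Let $V\subset\CC^d$ be algebraic, $y\in\CC^d$ and $\zeta\in\CC^d\setminus\{0\}$. We say that $(y,\zeta)$ \emph{avoids} $V$ if the line $y+\CC\zeta$, together with its point at infinity, is disjoint from the closure of $V$ in $\PP^d$.

\begin{thm}\label{thm:op}
Let $J\subset\CC[x]$ be an ideal with zero set $V$. There are operators $T_1,\dots,T_N\in\cE$ such that:
\begin{itemize}
\item $T_i\,g\in J$ for every $g\in\CC[x]$ and every $i$;
\item whenever $(y,\zeta)$ avoids $V$, we have $\sigma_{T_i}(y,\zeta)\neq0$ for some $i$.
\end{itemize}
If $J$ is homogeneous, each $T_i$ can be chosen to lower the degree of homogeneous polynomials by a fixed integer $e_i\geq0$.
\end{thm}

\begin{remark}
The symbol of an element of $\cE$ is constant along each line $x+\CC\xi$. The symbols of the $T_i$ vanish on the lines that meet $V$, so the $T_i$ are noncommutative versions of the Chow form. Example 2 shows that lower order corrections are needed. To produce them we adapt two standard devices from the theory of $D$-modules \cite{HTT}: finiteness in a non-characteristic direction, and the Artin--Rees argument for characteristic varieties. We give the proofs in full.
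\end{remark}

Fix a pair $(y,\zeta)$ that avoids $V$. We first construct one operator for this pair. Relabel the coordinates so that $\zeta_d\neq0$. The points at infinity of $V$ are the common zeros of the leading forms of the polynomials vanishing on $V$. A power of each such polynomial lies in $J$. Hence there is $F\in J$, of degree $n$ say, whose leading form satisfies $F_n(\zeta)\neq0$. With a new variable $\hbar$, put
$$\theta(\xi)=\xi_dF_n(\xi),\qquad \cO_0=\CC[\xi,\theta^{-1}],\qquad \cO=\cO_0[\hbar].$$
Note that $\theta(\zeta)\neq0$.

Let $\cD$ be the ring of operators on $\cO$ generated by the multiplications and by $x_j=-\hbar\,\p/\p\xi_j$. Then $\hbar$ is central, $\xi_jx_k-x_k\xi_j=\hbar\delta_{jk}$, and every element is uniquely a finite sum
\begin{equation}\label{eq:normal}
\sum_\alpha x^\alpha a_\alpha(\xi,\hbar),\qquad a_\alpha\in\cO .
\end{equation}
The quotient $\cD/\hbar\cD$ is the commutative ring $\cO_0[x]$. We grade $\cD$ by giving $\xi_j$ and $\hbar$ \emph{weight} one and $x_j$ weight zero. The sums (\ref{eq:normal}) with all $a_\alpha\in\CC[\xi,\hbar]$ form a subring $\cD^+$. The substitution
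$$x_j\mapsto x_j,\qquad \xi_j\mapsto\p_j,\qquad \hbar\mapsto1$$
defines a homomorphism $\pi$ from $\cD^+$ to the differential operators in $x$.

Let $A\subset\cD$ be the graded subring generated by $\cO$ and the elements $\ell_{jk}=x_j\xi_k-x_k\xi_j$. We regard
$$M=\cD/J\cD$$
as a right $A$-module.

\begin{lemma}\label{lem:finite}
The ring $A$ is right Noetherian, and $M$ is finitely generated over $A$.
\end{lemma}

\begin{proof}
We have $[\ell_{jk},\cO]\subset\cO$, and the commutator of two of the $\ell_{jk}$ is $\hbar$ times a linear combination of them. Thus every element of $A$ is a sum of terms
\begin{equation}\label{eq:A}
(\text{a product of factors } \ell_{jk})\cdot a,\qquad a\in\cO .
\end{equation}
Filter $A$ by the number of factors. The associated graded ring is a finitely generated commutative algebra, so $A$ is right Noetherian.

Now filter $\cD$ by the degree in $x$. The associated graded ring is the commutative polynomial ring $\cO[x]$. In this ring
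$$x_j=(\ell_{jd}+x_d\xi_j)/\xi_d\qquad (j<d),$$
so we may use $\ell_{1d},\dots,\ell_{d-1,d},x_d$ as variables. The coefficient of $x_d^n$ in $F_n(x)$ is then $F_n(\xi)/\xi_d^n$, which is a unit of $\cO$. By division, every form of degree $m$ in $\cO[x]$ can be written as
$$F_n(x)\,v+\sum_{i<n}x_d^i\,v_i ,$$
where $v$ is a form of degree $m-n$ and $v_i$ is a form of degree $m-i$ in the $\ell_{jd}$. So an element of $\cD$ of degree $m$ in $x$ lies in $F\cD+\sum_{i<n}x_d^iA$, up to an element of smaller degree. By induction on $m$, the classes of $1,x_d,\dots,x_d^{n-1}$ generate $M$.
\end{proof}

\begin{lemma}\label{lem:chow}
There is $R\in A$, homogeneous for the weight, such that $MR\subset M\hbar$ and the image $\rho$ of $R$ in $\cO_0[x]$ satisfies $\rho(y,\zeta)\neq0$.
\end{lemma}

\begin{proof}
Let $B$ be the image of $A$ in $\cO_0[x]$. By Lemma \ref{lem:finite},
$$M_0=M/M\hbar=\cO_0[x]/J\cO_0[x]$$
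is a finitely generated $B$-module. Let $\mathfrak m\subset B$ be the ideal of functions that vanish at $(y,\zeta)$. It contains all $\xi_j-\zeta_j$ and all $\ell_{jk}-\ell_{jk}(y,\zeta)$. Therefore a common zero $(x,\xi)$ of $\mathfrak m$ has $\xi=\zeta$ and $x\in y+\CC\zeta$. Such an $x$ is not in $V$.

By the Nullstellensatz, $\mathfrak m$ and $J$ generate the unit ideal of $\cO_0[x]$, which means that $M_0\mathfrak m=M_0$. Nakayama's lemma gives $\rho\in1+\mathfrak m$ with $M_0\rho=0$, that is, $\rho\in B\cap J\cO_0[x]$. This intersection is graded by weight. So we may replace $\rho$ by a homogeneous component that is nonzero at $(y,\zeta)$. Let $R\in A$ be a homogeneous lift of it.
\end{proof}

We now correct a power of $R$. Let $\bar1\in M$ be the class of $1$. The submodules
$$N_s=\{\mu\in M : \mu\hbar^s\in\bar1A\}$$
increase with $s$, so $N_s=N_{s+1}$ for some $s$, by Lemma \ref{lem:finite}. By Lemma \ref{lem:chow} we have $\bar1R^{s+1}=\mu\hbar^{s+1}$ for some $\mu\in M$. Then $\mu\in N_{s+1}=N_s$, so $\mu\hbar^s=\bar1R'$ with $R'\in A$. It follows that
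$$Q=R^{s+1}-R'\hbar\ \in\ A\cap J\cD .$$
Both $A$ and $J\cD$ are graded, so we may assume that $R'\hbar$ is homogeneous of the same weight as $R^{s+1}$.

Next we clear denominators. For large $t$, the element $Q\theta^t$ belongs to $J\cD^+$, and it is a sum of terms (\ref{eq:A}) with $a\in\CC[\xi,\hbar]$. Hence
$$T=\pi(Q\theta^t)$$
belongs to $\cE$ and maps $\CC[x]$ into $J$. Write $Q\theta^t$ in the form (\ref{eq:normal}). The $a_\alpha$ are homogeneous polynomials of a common degree $k$, and $T=\sum x^\alpha a_\alpha(\p,1)$. So $T$ has order at most $k$, and its part of order $k$ is
$$\sum_\alpha x^\alpha a_\alpha(\xi,0)=\rho^{s+1}\theta^t .$$
This is nonzero at $(y,\zeta)$. Thus $\sigma_T(y,\zeta)\neq0$.

Suppose that $J$ is homogeneous. Write $T=\sum_{e\geq0}T^{(e)}$, where $T^{(e)}\in\cE$ lowers degrees by $e$. Each $T^{(e)}$ has order at most $k$ and maps $\CC[x]$ into $J$. For some $e$ the part of order $k$ is nonzero at $(y,\zeta)$, and we replace $T$ by this $T^{(e)}$.

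Finally, let $(y,\zeta)$ range over all pairs that avoid $V$. By Hilbert's basis theorem, finitely many of the resulting symbols have the same common zeros as all of them. This completes the proof of Theorem \ref{thm:op}.

\section{Stationary sets}\label{sec:stat}

\begin{thm}\label{thm:stat}
Let $W\subset O(d)$ be a finite reflection group, possibly trivial, and let $\Sigma$ be the union of its mirrors. Let $X\subset\RR^d$ be an algebraic set of codimension at least two such that $\Sigma\cup X$ is invariant under $W$. Then there is a real distribution $f$ supported at the origin with
$$S(f)=\Sigma\cup X .$$
\end{thm}

\begin{remark}
By Example 1, the invariance is necessary. Taking $W$ trivial, we see that the stationary sets with no hypersurface part are exactly the algebraic sets of codimension at least two.
\end{remark}

\begin{remark}
One can also take $f$ smooth and supported in an arbitrarily small ball. Indeed, convolution with a radial bump function of nonzero integral maps the radial polynomials onto themselves, so it does not change the set (\ref{eq:S}).
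\end{remark}

For the rest of the paper, $V$ denotes the Zariski closure of $X$ in $\CC^d$, and
$$J=I(V)^2 .$$
The ideal $J$ is stable under conjugation of coefficients, and its elements vanish on $X$ together with their gradients. We use the following standard facts \cite{BCR}: $V\cap\RR^d=X$, $\dim_\CC V=\dim X$, and the points of $X$ are Zariski dense in each irreducible component of $V$. The dot product on $\CC^d$ is the bilinear one, and $\zeta$ is \emph{null} if $\zeta\cdot\zeta=0$. A set of negative dimension is empty.

\begin{lemma}\label{lem:null}
Let $\dim X\leq d-2$ and $y\in\RR^d\setminus X$. The null vectors $\zeta$ for which $(y,\zeta)$ avoids $V$ are dense in the cone of null vectors. In particular, they span $\CC^d$.
\end{lemma}

\begin{proof}
The null directions form a quadric of pure dimension $d-2$ in the hyperplane at infinity. The points at infinity of $V$ form a set of dimension at most $d-3$.

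Every null line through $y$ lies in the zero set of $q(x)=(x-y)\cdot(x-y)$. Since $q$ has no zero on $X$, it does not vanish identically on any component of $V$. Thus $V\cap\{q=0\}$ has dimension at most $d-3$. The same bound holds for the set of directions from $y$ to its points. Any null direction outside these two sets has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Replacing $X$ by $\bigcup_{w\in W}wX$ does not change $\Sigma\cup X$, so we assume that $X$ is invariant. Let $E$ be the space of real distributions $f$ supported at the origin with $\Sigma\cup X\subset S(f)$. Write $\varphi_k=|x|^{2k}$, and fix $y\notin\Sigma\cup X$. We will find $k_0,\dots,k_d$ such that the map
\begin{equation}\label{eq:onto}
E\to\RR^{d+1},\qquad f\mapsto\big((f*\varphi_{k_i})(y)\big)_{i=0}^d
\end{equation}
is onto. Lemma \ref{lem:sard} of the appendix, with $r=d+1$, then gives $f\in E$ with no stationary point outside $\Sigma\cup X$.

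By Lemma \ref{lem:null} and Theorem \ref{thm:op}, there is $T\in\cE$ that maps $\CC[x]$ into $J$ and whose coefficients do not all vanish at $y$. Passing to its real or imaginary part, we may assume that $T$ is real. For a multi-index $\beta$ put
$$f_\beta=\sum_{w\in W}\det(w)\,(T\p^\beta\delta_0)\circ w .$$
Since $T$ and the elements of $W$ commute with radial convolution,
$$(f_\beta*\varphi_k)(x)=\sum_{w\in W}\det(w)\,(T\p^\beta\varphi_k)(wx).$$
Each term vanishes on $X$, and the sum is odd across every mirror. So $f_\beta\in E$.

As $y$ lies on no mirror, the points $wy$ are distinct. The jets of a polynomial at distinct points can be prescribed independently. Hence the functional
$$\Lambda(g)=\sum_{w\in W}\det(w)\,(Tg)(wy)$$
is not zero on $\RR[x]$. Define polynomials
$$p_k(z)=\Lambda\big(\varphi_k(\,\cdot+z)\big)=\sum_\gamma\frac{\Lambda(x^\gamma)}{\gamma!}\,\p^\gamma\varphi_k(z).$$
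Then
\begin{equation}\label{eq:coef}
(f_\beta*\varphi_k)(y)=\Lambda(\p^\beta\varphi_k)=\p^\beta p_k(0).
\end{equation}

Let $a$ be the least value of $|\gamma|$ with $\Lambda(x^\gamma)\neq0$, and put $P(\xi)=\sum_{|\gamma|=a}\Lambda(x^\gamma)\xi^\gamma/\gamma!$. Then $p_k$ equals $P(\p)\varphi_k$ plus terms of degree less than $2k-a$. Choose a real unit vector $z$ with $P(z)\neq0$. The value $(P(\p)\varphi_k)(z)$ is a polynomial in $k$ with leading term $2^aP(z)k^a$. So for all large $k$, the degree of $p_k$ is exactly $2k-a$. Any $d+1$ distinct large indices $k_i$ therefore give linearly independent polynomials $p_{k_i}$. By (\ref{eq:coef}), the map (\ref{eq:onto}) is onto.
\end{proof}

\section{Singular sets of harmonic polynomials}\label{sec:harm}

\begin{thm}\label{thm:harm}
Let $d\geq2$. A set $X\subset\RR^d$ is the singular set of a nonzero harmonic polynomial $h$ if and only if it is an algebraic set of codimension at least two. Moreover, $h$ can be chosen to have only finitely many critical points outside $X$, all of them nondegenerate.
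\end{thm}

\begin{cor}\label{cor:compact}
A compact set $X\subset\RR^d$ is the common zero set of a family of harmonic polynomials if and only if it is an algebraic set of codimension at least two. In that case $d+1$ harmonic polynomials suffice.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
It is proved in \cite{LLL} that a bounded real algebraic set defined by harmonic polynomials has codimension at least two. For the converse, take $h,\p_1h,\dots,\p_dh$, with $h$ as in Theorem \ref{thm:harm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
The set $\Sing(h)$ is algebraic. If its dimension were at least $d-1$, it would contain a piece of an analytic hypersurface. The Cauchy data of $h$ would vanish there, and uniqueness in the Cauchy--Kovalevskaya theorem would give $h=0$.

Conversely, let $\dim X\leq d-2$, and let $E$ be the space of real harmonic polynomials in $J$. Every $h\in E$ satisfies $h=0$ and $\nabla h=0$ on $X$. Fix $y\in\RR^d\setminus X$ and a null vector $\zeta$ such that $(y,\zeta)$ avoids $V$. Let $T$, of order $k$, be an operator from Theorem \ref{thm:op} with $c=\sigma_T(y,\zeta)\neq0$. Powers of $\zeta\cdot(x-y)$ are harmonic, so
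$$h_0=T\big(\zeta\cdot(x-y)\big)^k,\qquad h_1=T\big(\zeta\cdot(x-y)\big)^{k+1}$$
are complex harmonic polynomials in $J$. Only the terms of order $k$ in $T$ contribute to the following values:
$$h_0(y)=k!\,c,\qquad h_1(y)=0,\qquad \nabla h_1(y)=(k+1)!\,c\,\zeta .$$
By Lemma \ref{lem:null}, the vectors $\zeta$ in question span $\CC^d$. Taking real parts, we conclude that $h\mapsto(h(y),\nabla h(y))$ maps $E$ onto $\RR^{d+1}$.

Apply Lemma \ref{lem:sard} on $U=\RR^d\setminus X$ to the two maps $h\mapsto h$ and $h\mapsto\nabla h$, using one space $E_1$ for both. We obtain $h\in E$ such that $0$ is a regular value of both $h$ and $\nabla h$ on $U$. The first property says that $\Sing(h)=X$. The second says that the critical points in $U$ are nondegenerate. They form a discrete semialgebraic set, which is finite.
\end{proof}

On the sphere, the eigenvalue can be prescribed as well.

\begin{thm}\label{thm:sphere}
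Let $d\geq3$, and let $Y\subset S^{d-1}$ be an algebraic set of codimension at least two in the sphere, with $Y=-Y$. For every sufficiently large $m$ there is a real spherical harmonic of degree $m$ whose singular set is exactly $Y$.
\end{thm}

The condition $Y=-Y$ is necessary, because a spherical harmonic is even or odd.

\begin{proof}
The set $Y$ can be defined by even polynomials, which we homogenize using $|x|^2$. So the cone $X=\{0\}\cup\RR Y$ is algebraic, of dimension at most $d-2$. Its closure $V$ is a complex cone, and $J$ is homogeneous. Let $T_1,\dots,T_N$ be homogeneous operators as in Theorem \ref{thm:op}. Let $m\geq1$ be at least the largest of their orders, and fix $y\in\RR^d\setminus X$.

\medskip
\noindent {\bf Claim 1:} There is a null vector $\zeta$ with $\zeta\cdot y=0$ such that $(y,\zeta)$ avoids $V$.

The real zeros of $q(x)=|y|^2\,x\cdot x-(x\cdot y)^2$ form the line $\RR y$, which meets $X$ only at the origin. So $q$ does not vanish identically on any component of $V$ of positive dimension. Hence the cone $C=V\cap\{q=0\}$ has dimension at most $d-3$. The null vectors orthogonal to $y$ form a cone of dimension $d-2$. Choose one of them, $\zeta$, outside the projection of $C$ onto $y^\perp$ along $y$.

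The form $q$ vanishes on the plane spanned by $y$ and $\zeta$. If $\alpha y+\beta\zeta\in V$, this point lies in $C$, so $\beta=0$ by the choice of $\zeta$. Then $\alpha=0$, since $y\notin V$. Thus the plane meets the cone $V$ only at the origin, and the claim follows.

\medskip
\noindent {\bf Claim 2:} Some real homogeneous harmonic polynomial of degree $m$ in $J$ is nonzero at $y$.

Choose $T=T_i$ with $\sigma_T(y,\zeta)\neq0$. Let $k$ be its order, and put $j=m+e_i-k\geq0$. The polynomial $(\zeta\cdot x)^k$ is harmonic and depends only on the coordinates orthogonal to $y$. By separation of variables \cite[Chapter 1]{DX}, the product
$$g(x)=(\zeta\cdot x)^k\,G(x),\qquad G(x)=|x|^j\,C_j^{(k+d/2-1)}\!\left(\frac{x\cdot y}{|x|\,|y|}\right),$$
is a homogeneous harmonic polynomial of degree $m+e_i$. Here $C_j^{(\lambda)}$ is the Gegenbauer polynomial. We have $G(y)\neq0$, since $C_j^{(\lambda)}(1)>0$ for $\lambda>0$. As $\zeta\cdot x=\zeta\cdot(x-y)$, we get
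$$(Tg)(y)=k!\,\sigma_T(y,\zeta)\,G(y)\neq0 .$$
The polynomial $Tg$ is harmonic, homogeneous of degree $m$, and belongs to $J$. Its real or imaginary part proves the claim.

\medskip
By Claim 2 and Lemma \ref{lem:sard} with $r=1$, there is a real homogeneous harmonic polynomial $h\in J$ of degree $m$ with $\Sing(h)=X$. By Euler's identity, the singular set of its restriction to the sphere is $X\cap S^{d-1}=Y$.
\end{proof}

The proof of Lemma \ref{lem:null} uses the fact that $y$ is real. At complex points, zeros can in fact be forced.

\smallskip
\noindent {\bf Example:} Write the points of $\RR^4$ as $(x',z)$ with $x'\in\RR^3$, and let $X$ be the sphere $|x'|=1$, $z=0$. Every harmonic polynomial $h$ that is singular along $X$ vanishes at the two points $(0,\pm i)$, although they are not in $V$.

To see this, average $h$ over the rotations of $x'$. This does not change $h(0,z)$, so we may assume that $h$ depends only on $r=|x'|$ and $z$. Then $v=rh$ is a harmonic polynomial in the two variables $(r,z)$, and it is odd in $r$. Hence
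$$v=\frac{H(z+ir)-H(z-ir)}{2i},\qquad\text{where } H'(z)=h(0,z).$$
The equations $v_z=v_r=0$ at $(r,z)=(1,0)$ give $H'(i)=H'(-i)=0$. Here $V$ lies in the null cones with vertices $(0,\pm i)$, which is the situation that Lemma \ref{lem:null} excludes for a real vertex.

\section{Appendix}

We record the form of the Bertini--Sard argument used above.

\begin{lemma}\label{lem:sard}
Let $U\subset\RR^d$ be open and let $E$ be a real vector space. Suppose that for each $y\in U$ we are given a linear map $\Phi_y:E\to\RR[x]^r$ such that $f\mapsto(\Phi_yf)(y)$ maps $E$ onto $\RR^r$. Then there are finitely many points $y_i\in U$, open sets $U_i$ with union $U$, and a finite-dimensional subspace $E_0\subset E$ with the following property.

If $E_1\subset E$ is a finite-dimensional subspace containing $E_0$, then for almost every $f\in E_1$ and every $i$, the point $0$ is a regular value of $\Phi_{y_i}f$ on $U_i$. In particular, if $r>d$, then $\Phi_{y_i}f$ has no zero on $U_i$.
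\end{lemma}

\begin{proof}
For each $y$, choose $f_1,\dots,f_r\in E$ such that the polynomial
$$D_y=\det(\Phi_yf_1,\dots,\Phi_yf_r)$$
is nonzero at $y$. By Hilbert's basis theorem, finitely many of these polynomials, say the $D_{y_i}$, have no common zero in $U$. Let $U_i=U\cap\{D_{y_i}\neq0\}$, and let $E_0$ be spanned by the vectors chosen for the points $y_i$. The map $(x,f)\mapsto(\Phi_{y_i}f)(x)$ is then a submersion on $U_i\times E_1$. The conclusion follows from the parametric form of Sard's theorem \cite[Chapter 2]{GP}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A00} M. L. Agranovsky, \emph{On a problem of injectivity for the Radon transform on a paraboloid}, Contemp. Math. 251, Amer. Math. Soc., 2000, 1--14.

\bibitem{A17} M. L. Agranovsky, \emph{Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in $\RR^3$}, J. Spectr. Theory 7 (2017), 1039--1099.

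\bibitem{AQ96} M. L. Agranovsky and E. T. Quinto, \emph{Injectivity sets for the Radon transform over circles and complete systems of radial functions}, J. Funct. Anal. 139 (1996), 383--414.

\bibitem{AQ99} M. L. Agranovsky and E. T. Quinto, \emph{Geometry of stationary sets for the wave equation in $\RR^n$, the case of finitely supported initial data, an announcement}, arXiv:math/9911160.

\bibitem{AQ01} M. L. Agranovsky and E. T. Quinto, \emph{Geometry of stationary sets for the wave equation in $\RR^n$: the case of finitely supported initial data}, Duke Math. J. 107 (2001), 57--84.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BR} J. Bourgain and Z. Rudnick, \emph{On the nodal sets of toral eigenfunctions}, Invent. Math. 185 (2011), 199--237.

\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

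\bibitem{EP} A. Enciso and D. Peralta-Salas, \emph{Submanifolds that are level sets of solutions to a second-order elliptic PDE}, Adv. Math. 249 (2013), 204--249.

\bibitem{GP} V. Guillemin and A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\bibitem{LLL} S.-Y. Lee, A. Lerario and E. Lundberg, \emph{Remarks on Wilmshurst's theorem}, Indiana Univ. Math. J. 64 (2015), 1153--1167.

\end{thebibliography}

\end{document}
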